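# The densest subcode: a short proof of the Gu–Shayevitz outer bound for zero-error two-way channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Shayevitz bounded the non-adaptive zero-error capacity region of a two-way channel by a max–min of two quantities, one from Shannon's vanishing-error region and one from cliques. We give a direct proof: a subcode of largest rate has a coordinate at which both quantities are at least that rate. The proof needs no induction, case distinction or punctured codes, and it gives a slightly stronger statement. It also works with weights in place of subcodes. The weighted form gives, in a few more lines, the sharp $(9/4)^n$ bound of Fang and Huang for cancellative pairs.

## 1. The theorem

### Setting

Logarithms are to base 2. Fix $\lambda\in[0,1]$ and write $\bar\lambda=1-\lambda$.

A discrete memoryless two-way channel $W$ takes a letter $x\in\mathcal X$ from Alice and a letter $y\in\mathcal Y$ from Bob, and gives each of them a random output. All alphabets are finite. Say that $y$ **separates** $x$ and $x'$ if Bob's sets of possible outputs on the inputs $(x,y)$ and $(x',y)$ are disjoint. Define "$x$ separates $y$ and $y'$" in the same way, using Alice's outputs. Distinct letters that are not separated are the adjacent pairs in the *confusion graphs* of [GS].

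A **code** of length $n\ge1$ is a pair of nonempty sets $A\subseteq\mathcal X^n$, $B\subseteq\mathcal Y^n$ satisfying the following condition with $J=[n]$.

> $(\ast)$ For all distinct $a,a'\in A$ and all $b\in B$, there is $i\in J$ such that $b_i$ separates $a_i$ and $a'_i$. The same holds with the roles of $A$ and $B$ exchanged.

This is exactly non-adaptive zero-error decodability. Indeed, a user's possible output words form a product set, and two product sets are disjoint if and only if they are disjoint in some coordinate. The capacity region $\mathscr C_{ze}(W)$ is the closure of the set of pairs $(R_1,R_2)\ge0$ for which some code has $|A|\ge2^{nR_1}$ and $|B|\ge 2^{nR_2}$.

Let $p$ and $q$ be distributions on $\mathcal X$ and $\mathcal Y$. Feed independent letters $X\sim p$ and $Y\sim q$ into a two-way channel $Q$, and let $Z$ and $Z'$ be Bob's and Alice's outputs. Put
$$\epsilon_Q(p,q)=\lambda I(X;Z\mid Y)+\bar\lambda I(Y;Z'\mid X).$$

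Sets $S\subseteq\mathcal X$ and $T\subseteq\mathcal Y$ form a **dual clique pair** if no letter of either set separates two letters of the other. Put
$$L(p,q)=-\log\max_{(S,T)}\,p(S)^{\lambda}q(T)^{\bar\lambda},$$
where the maximum is over dual clique pairs with $p(S)>0$ and $q(T)>0$. Such pairs exist, since any two singletons form a dual clique pair.

The main theorem of Gu and Shayevitz is the following.

**Theorem A** ([GS, Theorem 2]). *For every $\lambda\in[0,1]$, every channel $Q$ with the same confusion graphs as $W$, and every $(R_1,R_2)\in\mathscr C_{ze}(W)$,*
$$\lambda R_1+\bar\lambda R_2\le\theta_Q:=\sup_{p,q}\,\min\{\epsilon_Q(p,q),\,L(p,q)\}.$$

*A correction at the endpoints.* For $0<\lambda<1$ the requirement $p(S),q(T)>0$ changes nothing. For $\lambda\in\{0,1\}$ it replaces the convention $0^0=1$ of [GS], under which the statement is false. To see this, take the *binary multiplying channel*, where $x,y\in\{0,1\}$ and both users receive $xy$. It has the dual clique pair $(\{0,1\},\{0\})$, so at $\lambda=1$ that convention gives $L\equiv0$ and hence $R_1\le0$. But $R_1=1$ is achieved when Bob always sends $1$.

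### Previous work

The quantity $\epsilon_Q$ comes from Shannon's vanishing-error region [S61], and $L$ is a two-way analogue of his linear programming bound [S56].

Holzman and Körner [HK] first combined the two, for the binary multiplying channel with $\lambda=1/2$. Codes for this channel are known as *cancellative pairs*, and they obtained $|A||B|\le 2.3264^n$ by induction on $n$. Gu and Shayevitz extended that induction to all channels. To my knowledge, theirs is the only published proof of Theorem A.

Later improvements concern the binary multiplying channel and do not give Theorem A. Janzer [J] refined the induction and, with a computer calculation, reached $2.2682^n$. Fang and Huang [FH] proved the bound $(9/4)^n$, which matches Tolhuizen's construction [T] in the exponent. They use Sinkhorn scaling, an auxiliary channel and an analytic entropy lemma. Chang [C] gave a second proof, using Sinkhorn scaling and hypercontractivity.

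### What is new

Call $Q$ a **test channel** if it has the same input alphabets as $W$, has finite output alphabets, and makes every separation that $W$ makes. Put
$$e(p,q)=\inf_{Q\text{ test channel}}\epsilon_Q(p,q),\qquad w(A,B)=\lambda\log|A|+\bar\lambda\log|B|.$$

**Theorem 1.** *For every code $(A,B)$ of length $n$ there are distributions $p,q$ such that*
$$\frac{w(A,B)}{n}\le\min\{e(p,q),\,L(p,q)\}.$$

Theorem A follows at once. Every $Q$ allowed there is a test channel, so $e\le\epsilon_Q$, and the resulting inequality on rates passes to the closure. Theorem 1 says slightly more than Theorem A, because the channel may be chosen after $p$ and $q$.

The main contribution is the proof of Theorem 1 in Section 2, which uses only basic properties of entropy. Section 3 compares it with the earlier proof. Section 4, which is not needed for Theorem A, gives a weighted strengthening and a new proof of the Fang–Huang theorem.

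## 2. The proof

A **subcode** of $(A,B)$ is a triple $(A',B',J)$ that satisfies $(\ast)$, where $A'\subseteq A$ and $B'\subseteq B$ are nonempty and $J\subseteq[n]$. In words, we keep some of the codewords and listen only on the coordinates in $J$.

We need Shannon's standard converse [S61], and include its proof.

**Lemma.** *Let $(A',B',J)$ be a subcode. Let $X\in A'$ and $Y\in B'$ be independent random words, and let $p_i,q_i$ be the laws of $X_i,Y_i$. Then*
$$\lambda H(X)+\bar\lambda H(Y)\le\sum_{i\in J}e(p_i,q_i).$$

*Proof.* For each $i\in J$, pass $(X_i,Y_i)$ through any test channel $Q_i$, with independent noise. Let $Z=(Z_i)_{i\in J}$ be Bob's outputs. The word $X$ is independent of $Y$, and by $(\ast)$ it is determined by $(Y,Z)$. So
$$
\begin{aligned}
H(X)=I(X;Z\mid Y)&=H(Z\mid Y)-H(Z\mid X,Y)\\
&\le\sum_{i\in J}\bigl[H(Z_i\mid Y_i)-H(Z_i\mid X_i,Y_i)\bigr]=\sum_{i\in J}I(X_i;Z_i\mid Y_i).
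\end{aligned}
$$
Add $\lambda$ times this to $\bar\lambda$ times the symmetric bound on $H(Y)$, and take the infimum over each $Q_i$. ∎

**Proof of Theorem 1.** Among the subcodes with $J\neq\emptyset$, choose $(A',B',J)$ with the largest rate
$$r=\frac{w(A',B')}{|J|}.$$
Since $(A,B,[n])$ is a candidate, $r\ge w(A,B)/n$. Every subcode $(A'',B'',K)$ satisfies
$$w(A'',B'')\le r|K|. \tag{1}$$
This includes $K=\emptyset$, where $(\ast)$ forces $|A''|=|B''|=1$.

Apply the Lemma with $X,Y$ uniform on $A',B'$. It gives $r|J|\le\sum_{i\in J}e(p_i,q_i)$, so some $i\in J$ has
$$e(p_i,q_i)\ge r.$$

Fix this $i$, and let $(S,T)$ be any dual clique pair with $p_i(S),q_i(T)>0$. Put
$$A''=\{a\in A':a_i\in S\},\qquad B''=\{b\in B':b_i\in T\}.$$
These sets have sizes $p_i(S)|A'|$ and $q_i(T)|B'|$. Coordinate $i$ separates nothing among their words, so $(A'',B'',J\setminus\{i\})$ is a subcode. By (1),
$$r|J|+\log\bigl(p_i(S)^\lambda q_i(T)^{\bar\lambda}\bigr)=w(A'',B'')\le r(|J|-1).$$
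Hence $L(p_i,q_i)\ge r$ as well, and $(p_i,q_i)$ is the required pair. ∎

## 3. Comparison with the earlier proof

Two facts are shared with [HK] and [GS]: Shannon's converse, and the observation that a coordinate confined to a dual clique pair separates nothing. They are the reasons for the two terms in the theorem. The simplification lies in how they are combined.

The proof in [GS] establishes $|A|^\lambda|B|^{\bar\lambda}\le\kappa\,2^{n\theta_Q}$ by induction on $n$. Besides the two shared facts, it has these steps:

1. It builds punctured codebooks, and checks that their pieces are disjoint and form a code of length $n-1$.
2. It splits into two cases, according to whether some coordinate has a dual clique pair of weight at least $2^{-\theta_Q}$.
3. In the second case, it maximizes $\epsilon_Q$ over a region defined in terms of $\theta_Q$, and then compares that maximum with $\theta_Q$.
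4. It leaves a constant $\kappa$, which has to be removed by passing to long codes.

Section 2 replaces the induction and these steps by one choice, made without reference to $\theta_Q$. It examines cliques at a single coordinate, and the letter distributions at that coordinate are the witness for the max–min.

The choice is modelled on a folklore fact from graph theory: in a subgraph with the most edges per vertex, every degree is at least that ratio. Here coordinates play the part of vertices, and $L(p_i,q_i)$ is the cost of discarding one.

## 4. The same proof with weights

The proof never constructs a shorter code, so we may reweight codewords instead of discarding them. In this section $0<\lambda<1$.

Call a pair of functions $u:\mathcal X\to[0,\infty)$, $v:\mathcal Y\to[0,\infty)$ **admissible** if
$$e(p,q)+\lambda\,\mathbb E_p\log u+\bar\lambda\,\mathbb E_q\log v\le0 \tag{2}$$
whenever $p$ is supported on $\{u>0\}$ and $q$ on $\{v>0\}$. For a nonempty compact set $\mathcal M$ of admissible pairs, put
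$$L_{\mathcal M}(p,q)=-\log\max_{(u,v)\in\mathcal M}(\mathbb E_pu)^\lambda(\mathbb E_qv)^{\bar\lambda},$$
with $\log 0=-\infty$.

**Theorem 2.** *For every such $\mathcal M$ and every code $(A,B)$ of length $n$, there are distributions $p,q$ such that*
$$\frac{w(A,B)}n\le\min\{e(p,q),\,L_{\mathcal M}(p,q)\}.$$

This contains Theorem 1 for $0<\lambda<1$. Given a dual clique pair $(S,T)$, consider the channel that shows both users a blank if $(x,y)\in S\times T$, and shows them $(x,y)$ otherwise. It is a test channel, so $e(p,q)=0$ whenever $p,q$ are supported on $S,T$. Thus $(\mathbf 1_S,\mathbf 1_T)$ is admissible, and the set of all these pairs gives $L_{\mathcal M}=L$.

*Proof.* A *weighting* consists of a set $J\subseteq[n]$ and a pair $(u_i,v_i)\in\mathcal M$ for each $i\notin J$. Its *value* is $\omega=\lambda\log U+\bar\lambda\log V$, where
$$U=\sum_{a\in A}\prod_{i\notin J}u_i(a_i),\qquad V=\sum_{b\in B}\prod_{i\notin J}v_i(b_i).$$
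If $U,V>0$, draw $X\in A$ and $Y\in B$ independently, with probabilities proportional to these summands. Let $p_i,q_i$ be the laws of $X_i,Y_i$. By the definition of entropy,
$$\log U=H(X)+\sum_{i\notin J}\mathbb E_{p_i}\log u_i,$$
and likewise for $V$. Apply the Lemma to $(A,B,[n])$, and then apply (2) at each $i\notin J$. This gives
$$\omega\le\sum_{i\in J}e(p_i,q_i). \tag{3}$$
In particular, every weighting with $J=\emptyset$ has $\omega\le0$.

Among the weightings with $J\ne\emptyset$, choose one with the largest ratio $r=\omega/|J|$. It exists because $\mathcal M$ is compact and $2^{\omega}$ is continuous in the weights. The candidate $J=[n]$ shows that $r\ge w(A,B)/n$. By (3), some $i\in J$ has $e(p_i,q_i)\ge r$.

Remove this $i$ from $J$ and assign it any $(u,v)\in\mathcal M$. This multiplies $U$ by $\mathbb E_{p_i}u$ and $V$ by $\mathbb E_{q_i}v$. Therefore
$$r|J|+\log\bigl((\mathbb E_{p_i}u)^\lambda(\mathbb E_{q_i}v)^{\bar\lambda}\bigr)\le r(|J|-1),$$
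and so $L_{\mathcal M}(p_i,q_i)\ge r$. ∎

For the binary multiplying channel, weights improve the Holzman–Körner constant $2.3264$ to the optimal one.

**Corollary** (first proved by Fang and Huang [FH]). *Every code of length $n$ for the binary multiplying channel satisfies $|A||B|\le(9/4)^n$.*

*Proof.* Take $\lambda=1/2$. Identify a distribution on $\{0,1\}$ with its probability of $1$, and write a function $u$ as $(u(0),u(1))$. Using the channel itself as a test channel gives
$$2e(p,q)\le q\,h(p)+p\,h(q),$$
where $h$ is the binary entropy function. Let $\mathcal M$ consist of the pair $u=v=(0,1)$ and the pairs
$$u=(1,s),\qquad v=(1,1-s),\qquad 0\le s\le1.$$

*These pairs are admissible.* The first comes from the dual clique pair $(\{1\},\{1\})$. For $0<s<1$, Gibbs' inequality gives
$$h(p)\le-p\log s-(1-p)\log(1-s),\qquad h(q)\le-q\log(1-s)-(1-q)\log s.$$
Multiply these by $q$ and $p$ respectively, and add:
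$$q\,h(p)+p\,h(q)\le-p\log s-q\log(1-s).$$
This gives (2). For $s=0$ or $s=1$, the support condition forces $p=0$ or $q=0$ respectively, and every term of (2) vanishes.

*For all $p,q$, some pair in $\mathcal M$ has $\mathbb E_pu\cdot\mathbb E_qv\ge4/9$.* If $p\le1/2$, the pair with $s=0$ gives $1-p\ge1/2$. Otherwise write $p=1/(2-s)$ with $s\in(0,1]$. The pair with this $s$ gives $p(1-sq)$, and the first pair gives $pq$. The larger of the two is
$$p\max\{q,\,1-sq\}\ge\frac{p}{1+s}=\frac1{(2-s)(1+s)}\ge\frac49.$$

Thus $L_{\mathcal M}\le\log(3/2)$ everywhere, and Theorem 2 gives $\tfrac12\log(|A||B|)\le n\log(3/2)$. ∎
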